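\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,bm}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Fq}{\FF_q}
\newcommand{\Fqac}{\FF_q^{\rm ac}}
\newcommand{\CI}{\mathbb{C}_\infty}
\newcommand{\Fsep}{F^{\rm sep}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\qfrak}{\mathfrak{q}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ps}[1]{[\![#1]\!]}
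\newcommand{\ls}[1]{(\!(#1)\!)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Torsion extensions and few roots of unity]{Drinfeld torsion extensions generated by Taylor coefficients at few roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maurischat and Perkins generated the $\pfrak^{n+1}$-torsion extension of a Drinfeld module by the $n$-th Taylor coefficients of its Anderson generating functions at all roots of $\pfrak$. They conjectured that one root is enough. We prove that in rank $r$ any $\min(r,\deg\pfrak)$ Frobenius-consecutive roots are enough, and that this length is optimal for every rank and every prime. In particular, the conjecture is false. For a fixed Drinfeld module, we determine exactly which sets of roots suffice, outside finitely many primes. We also show that for given $n$ the conjectured equality fails either for infinitely many roots of unity, or for a number of them that is bounded in terms of $r$ and $n$ alone.
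\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Anderson generating functions of a Drinfeld module encode its torsion at all primes, through their Taylor expansions at roots of unity. This article asks at how many roots of a prime one has to expand in order to recover the torsion extension. We first answer this for all Drinfeld modules of a given rank together, and then for an individual module. We begin with some notation.

Let $A=\Fq[\theta]$ and $K=\Fq(\theta)$, and let $\CI$ be the completed algebraic closure of $K_\infty=\Fq\ls{1/\theta}$. Let $\phi$ be a Drinfeld $A$-module of rank $r$ over a field $F$ with $K\subseteq F\subseteq\CI$. Denote by $\omega_1,\dots,\omega_r$ the Anderson generating functions of an arbitrary basis of its period lattice, and by $\omega_j^{(n)}$ their hyperderivatives. Let $\pfrak\in A$ be a prime of degree $d$, let $\zeta$ be one of its roots, and put $\zeta_k=\zeta^{q^k}$ for $k\in\ZZ/d$. For $n\geq0$ and a non-empty set $I\subseteq\ZZ/d$, we compare the fields
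\[
F_n:=F(\phi[\pfrak^{n+1}])\quad\text{and}\quad
F_{n,I}:=F\bigl(\zeta,\ \omega_j^{(n)}(\zeta_k)\mid 1\leq j\leq r,\ k\in I\bigr).
\]

For the Carlitz module, Angl\`es and Pellarin \cite[Thm.~3.3]{AP} proved that $F_{n,\{0\}}=F_n(\zeta)$. In arbitrary rank, Maurischat and Perkins \cite[Thm.~A]{MP} proved that $F_{n,\ZZ/d}=F_n(\zeta)$, and they conjectured \cite[Rem.~3.8]{MP} that always
\begin{equation}\label{eq:conj}
F\bigl(\zeta,\omega_1^{(n)}(\zeta),\dots,\omega_r^{(n)}(\zeta)\bigr)=F_n(\zeta).
\end{equation}
Hu and Ou-Yang \cite{HO} extended the description of the torsion to composite moduli, by means of the remainder of $\omega_j$ modulo the whole modulus. Gazda and Maurischat \cite{GM} identified the values $\omega_j(\zeta)$ with Gauss--Thakur sums. Their independence result for these sums holds in a tensor product, which amounts to using all roots together. Bassil and Papanikolas \cite{BP} studied matrices of such sums and their determinants. As far as we know, the conjecture has remained open.

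Our first result replaces the $d$ roots of \cite{MP} by at most $r$ roots (see Thm.~\ref{thm:consecutive}, Prop.~\ref{prop:cm} and Thm.~\ref{thm:noncm}).

\begin{thmA}
Let $q$, $r$ and $\pfrak$ be arbitrary.
\begin{enumerate}
\item If $I$ contains $\min(r,d)$ consecutive residues, then $F_{n,I}=F_n(\zeta)$ for every $F$, every $\phi$ of rank $r$ over $F$, and every $n\geq0$.
\item If $I$ consists of $m<\min(r,d)$ consecutive residues, then there is a module $\phi$ of rank $r$ over a finite extension $F$ of $K$ with $F_{n,I}\neq F_n(\zeta)$ for all large $n$. Unless $r=d=m+1$, one can take $\End(\phi)=A$.
\item If $r$ divides $d$, $F=K$ and $\phi_\theta=\theta+\tau^r$, then $F_{n,I}\neq F_n(\zeta)$ for every set $I$ with $\#I<r$ and every $n\geq0$.
\end{enumerate}
\end{thmA}

Endomorphisms are always taken over $\CI$. By Theorem A, the conjecture is true for a given rank and prime exactly when $r=1$ or $d=1$.

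For an individual module, the answer depends on two invariants. Let $\FF_{q^s}$ be the field of constants of $\End(\phi)\otimes_AK$. Write $\exp_\phi=\sum_m e_m\tau^m$, and put
\[
S:=\{m\bmod s\mid e_m\neq0\}\subseteq\ZZ/s .
\]
We call $I$ \emph{admissible} if the differences $i-k$ with $i\in S$ and $k\in I$ cover all residues modulo $\gcd(s,d)$. If $\gcd(s,d)=1$, for example if $\End(\phi)=A$, then every $I$ is admissible.

\begin{thmB}[Theorem \ref{thm:criterion}]
Let $F$ be finite over $K$. There is a non-zero $\afrak\in A$, depending only on $\phi$ and $F$, with the following properties.
\begin{enumerate}
\item For $\pfrak\nmid\afrak$ and any $n\geq0$, one has $F_{n,I}=F_n(\zeta)$ if and only if $I$ is admissible.
\item For every $\pfrak$, the degree $[F_n(\zeta):F_{n,I}]$ is at most $|\afrak|^{2r^2}$ if $I$ is admissible. Otherwise it tends to infinity with $n$.
\end{enumerate}
\end{thmB}

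Thus, if $F/K$ is finite and $S\neq\ZZ/s$, then \eqref{eq:conj} fails for infinitely many $\zeta$. When $S=\ZZ/s$, the number of exceptions has a bound that does not depend on $q$, $F$ or $\phi$.

\begin{thmC}[Theorem \ref{thm:uniform}]
For all $r$ and $n$ there is a constant $C(r,n)$ such that the following holds whenever $S=\ZZ/s$. For all but at most $C(r,n)$ elements $\zeta\in\Fqac$, the values $\omega_j^{(m)}(\zeta)$ with $1\leq j\leq r$ and $0\leq m\leq n$ are linearly independent over $\Fqac$, and \eqref{eq:conj} holds.
\end{thmC}

All three proofs start from the Galois action computed in \cite{MP}. It turns the question into one about linear relations with constant coefficients among torsion points. For Theorem A we study these relations at the infinite place, as Thakur \cite{Th} did for Gauss sums in rank one. For Theorem B we use the open image theorem of Pink and R\"utsche \cite{PR}. Theorem C is independent of that theorem. It rests on the fact that a Drinfeld module of generic characteristic cannot be descended along Frobenius indefinitely.

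Section \ref{sec:gen} fixes the notation, and Section \ref{sec:galois} contains the reduction to linear relations. Part (1) of Theorem A is proved in Section \ref{sec:consecutive}, and Theorem B in Section \ref{sec:endo}. The counterexamples are constructed in Section \ref{sec:sharp}. In Section \ref{sec:variation} we let the Drinfeld module vary, prove Theorem C, and state what remains open.

\section{Generalities}\label{sec:gen}

\subsection{Basic notation}
We mostly keep the notation of \cite{MP}.
\begin{tabbing}
\hspace*{2.4cm}\=\kill
$\Fqac$\> algebraic closure of $\Fq$ in $\CI$,\\
$|\cdot|$\> absolute value of $\CI$, with $|\theta|=q$,\\
$\tau$\> the $q$-th power map,\\
$\phi_\theta$\> $=\theta+g_1\tau+\dots+g_r\tau^r$, with $g_i\in F$ and $g_r\neq0$,\\
$\Lambda$\> period lattice of $\phi$, with $A$-basis $z_1,\dots,z_r$,\\
$E$\> the field $\End(\phi)\otimes_AK=\{\alpha\in\CI\mid\alpha K\Lambda\subseteq K\Lambda\}$,\\
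$\TT$\> Tate algebra over $\CI$ in the variable $t$,\\
$h^{\tau^k}$\> twist $\sum c_i^{q^k}t^i$ of $h=\sum c_it^i$,\\
$h^{(n)}$\> hyperderivative, defined by $h(t+X)=\sum_nh^{(n)}(t)X^n$,\\
$\bm e_1,\dots,\bm e_r$\> standard basis vectors.
\end{tabbing}
Twists are also applied to rational functions and to matrices. Unlabelled tensor products are over $\Fq$. The degree $[E:K]$ divides $r$, and hence so does $s$. We use Moore's theorem that $\det(y_j^{q^{i-1}})_{1\leq i,j\leq m}\neq0$ when $y_1,\dots,y_m$ are linearly independent over $\Fq$ \cite[\S1.3]{Go}.

\subsection{Anderson generating functions}
The generating function of $z\in\Lambda$ is
\begin{equation}\label{eq:agf}
\omega_z=\sum_{i\geq0}\exp_\phi\Bigl(\frac z{\theta^{i+1}}\Bigr)t^i=\sum_{m\geq0}\frac{e_mz^{q^m}}{\theta^{q^m}-t}\in\TT .
\end{equation}
The second expression, due to Pellarin, is meromorphic on $\CI$. One has $\omega_{az}=a(t)\omega_z$ for $a\in A$, and
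\begin{equation}\label{eq:fe}
(t-\theta)\omega_z=g_1\omega_z^\tau+\dots+g_r\omega_z^{\tau^r}.
\end{equation}
We put $\omega_j=\omega_{z_j}$ and $y_{ij}=\exp_\phi(z_j/\theta^{i+1})$, and we let $\bm\omega$ be the column with entries $\omega_j$. The matrix $\Upsilon=(\bm\omega,\bm\omega^\tau,\dots,\bm\omega^{\tau^{r-1}})$ lies in $\GL_r(\TT)$. For these facts see \cite[\S4.2]{Pe} and \cite[\S3.4]{CP}.

\subsection{Constant combinations of torsion points}
Let $\cT=\phi_{\rm tors}\otimes\Fqac$. This is an $\Fqac[t]$-module with $t$ acting as $\phi_\theta\otimes1$. The basis $z_1,\dots,z_r$ identifies $\cB:=K\Lambda\otimes\Fqac$ with the space of rows $\Fqac(t)^r$, and $\exp_\phi$ identifies $\cT$ with the quotient $\Fqac(t)^r/\Fqac[t]^r$. Twisting a row corresponds to Frobenius on the second tensor factor. For $k\in\ZZ$, define
\[
\mu_k:\cT\to\CI,\qquad y\otimes c\mapsto c^{q^k}y .
\]
Then $\mu_k(f)=\mu_0(f^{\tau^k})$. The kernel of $\mu_0$ is the space of $\Fqac$-linear relations among torsion points.

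\begin{lem}[{\bf Taylor coefficients as values of \boldmath$\mu_k$}]\label{lem:values}
Let $f\in\cT$ be represented by a row whose entries have the expansions $f_j=\sum_{i\geq0}b_{ij}t^{-i-1}$ at infinity. Then
\[
\mu_k(f)=\sum_{i,j}b_{ij}^{q^k}y_{ij}\qquad\text{and}\qquad
\mu_0(f)=\sum_{\xi\in\Fqac}\Res_{t=\xi}(f\cdot\bm\omega\,dt).
\]
In particular, $\mu_k\bigl((t-\zeta)^{-n-1}\bm e_j\bigr)=\omega_j^{(n)}(\zeta_k)$.
\end{lem}

\begin{proof}
For $f\in\Fq(t)^r$ the first formula holds because $\exp_\phi$ is continuous and $\Fq$-linear. It extends to all $f$ by semilinearity. Since $(t-\xi)^{-n-1}=\sum_{i\geq n}\binom in\xi^{i-n}t^{-i-1}$, it gives $\mu_0((t-\xi)^{-n-1}\bm e_j)=\omega_j^{(n)}(\xi)$. This proves the last claim, and the second formula follows by partial fractions.
\end{proof}

\section{The Galois action}\label{sec:galois}

Let $V_n$ be the kernel of $(t-\zeta)^{n+1}$ on $\phi_{\rm tors}\otimes\FF_{q^d}\subseteq\cT$, and let $V=\bigcup_nV_n$. The elements
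\[
x_{j,n}:=(t-\zeta)^{-n-1}\bm e_j\qquad(1\leq j\leq r)
\]
form a basis of $V_n$ over $\FF_{q^d}[t]/(t-\zeta)^{n+1}$. The map $\theta\mapsto t$ is an isomorphism from $A/\pfrak^{n+1}$ onto this ring. So projection to the $(t-\zeta)$-primary part identifies $\phi[\pfrak^{n+1}]$ with $V_n$. This identification respects endomorphisms of $\phi$ and the Galois action, both taken on the first tensor factor.

On $V$, the map $\mu_k$ depends only on $k$ modulo $d$. We put
\[
U_I:=\{x\in V\mid\mu_k(x)=0\text{ for all }k\in I\}.
\]
The next lemma is a reformulation of \cite[Lemma 4.1]{MP}.

\begin{lem}[{\bf The stabilizer of the Taylor coefficients}]\label{lem:galois}
One has $F_{n,I}\subseteq F_n(\zeta)$. An element $\sigma\in\Gal(F_n(\zeta)/F(\zeta))$ fixes $F_{n,I}$ if and only if $(\sigma-1)x_{j,n}\in U_I$ for all $j$. In particular,
\[
[F_n(\zeta):F_{n,I}]\leq\bigl(\#(U_I\cap V_n)\bigr)^r .
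\]
\end{lem}

\begin{proof}
For $x\in V_n$, the value $\mu_k(x)$ is an $\FF_{q^d}$-linear combination of points of $\phi[\pfrak^{n+1}]$, and $\sigma(\mu_k(x))=\mu_k(\sigma x)$. By Lemma \ref{lem:values}, the $\mu_k(x_{j,n})$ with $k\in I$ generate $F_{n,I}$ over $F(\zeta)$. This proves the first two claims. The bound follows because $\sigma$ is determined by the $r$ elements $\sigma x_{j,n}$.
\end{proof}

\section{Generation by consecutive roots}\label{sec:consecutive}

For $f\in V_0$, the following proposition amounts to the invertibility of $\Upsilon$ at a root of $\pfrak$. For $f\in V_n$ with $n>0$ that argument would need the lower Taylor coefficients as well, so we use absolute values instead.

\begin{prop}\label{prop:moore}
If $f\in\cT$ and $\mu_k(f)=0$ for $r$ consecutive integers $k$, then $f=0$.
\end{prop}

\begin{proof}
The statement does not involve the basis of $\Lambda$. We may therefore take a basis of successive minima, for which $|\sum a_jz_j|=\max|a_jz_j|$ for all $a_j\in K_\infty$ (see \cite[\S4]{Ta}). Let $w=\sum a_jz_j$ with all $|a_j|<1$. Then $|\lambda-w|=\max(|\lambda|,|w|)$ for $\lambda\in\Lambda$, and the product expansion of the exponential gives
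\[
|\exp_\phi(w)|=|w|\prod_{0\neq\lambda\in\Lambda}\max(1,|w/\lambda|).
\]
This is a strictly increasing function of $|w|$. Hence the $y_{ij}$ of a given absolute value $\rho$ have pairwise distinct indices $j$, and every non-trivial $\Fq$-linear combination of them again has absolute value $\rho$.

After twisting $f$, we may assume that $\mu_{-k}(f)=0$ for $0\leq k<r$. Taking $q^k$-th powers in Lemma \ref{lem:values}, we obtain
\[
\sum_{i,j}b_{ij}y_{ij}^{q^k}=0\qquad(0\leq k<r).
\]
Suppose $f\neq0$. Among the $y_{ij}$ with $b_{ij}\neq0$, let $y_1,\dots,y_m$ be those of maximal absolute value, and let $b_1,\dots,b_m$ be their coefficients. Then $m\leq r$, and the residue classes $\bar y_l$ of the $y_l/y_1$ are linearly independent over $\Fq$. Dividing the $k$-th equation by $y_1^{q^k}$ and reducing gives $\sum_lb_l\bar y_l^{\,q^k}=0$ for $0\leq k<m$. This contradicts Moore's theorem.
\end{proof}

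\begin{thm}\label{thm:consecutive}
If $I$ contains $\min(r,d)$ consecutive residues, then $F_{n,I}=F_n(\zeta)$ for all $n\geq0$.
\end{thm}

\begin{proof}
The preimage of $I$ in $\ZZ$ contains $r$ consecutive integers. So $U_I=0$ by Proposition \ref{prop:moore}, and Lemma \ref{lem:galois} applies.
\end{proof}

\section{Link to the endomorphism ring}\label{sec:endo}

For $i\in\ZZ/s$, let $\varepsilon_i\in\FF_{q^s}\otimes\Fqac$ be the primitive idempotent with $(c\otimes1)\varepsilon_i=(1\otimes c^{q^i})\varepsilon_i$ for all $c\in\FF_{q^s}$. Since $\FF_{q^s}$ is the field of constants of $E$, the ring $E\otimes\Fqac$ is the product of the $s$ fields $E_i=\varepsilon_i(E\otimes\Fqac)$. We have $\cB=\bigoplus\cB_i$ with $\cB_i=\varepsilon_i\cB\neq0$. Twisting sends $\varepsilon_i$ to $\varepsilon_{i+1}$ and $\cB_i$ to $\cB_{i+1}$.

Let $\cR=\{f\in\cB\mid f\cdot\bm\omega=0\}$ be the space of $\Fqac(t)$-linear relations among the functions $\omega_j$, and let $\overline\cR$ be its image in $\cT$.

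\begin{lem}\label{lem:support}
One has $\cB_i\subseteq\cR$ if and only if $i\notin S$.
\end{lem}

\begin{proof}
Define $\ell_m:\cB\to\CI$ by $\ell_m(z\otimes c)=cz^{q^m}$. This map is non-zero, and it satisfies $\ell_m((c\otimes1)f)=c^{q^m}\ell_m(f)$ for $c\in\FF_{q^s}$. So it vanishes on $\cB_i$ exactly when $i\not\equiv m\pmod s$. The same holds on $\cB_i\cap(\Lambda\otimes\Fqac)$, by clearing denominators. For $f\in\Lambda\otimes\Fqac$, equation \eqref{eq:agf} gives $f\cdot\bm\omega=\sum_me_m\ell_m(f)/(\theta^{q^m}-t)$. This function vanishes if and only if all its residues do.
\end{proof}

In the rest of this section, $F$ is finite over $K$. Let $R$ be the ring of $\End(\phi)$-linear endomorphisms of $\Lambda$. Put $R_\qfrak=R\otimes_AA_\qfrak$ and $\widehat R=\prod_\qfrak R_\qfrak$, where $A_\qfrak$ is the completion of $A$ at the prime $\qfrak$. Thus $R_\qfrak$ is the centralizer of $\End(\phi)$ in $\End_A(\phi[\qfrak^\infty])$.

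We use the following theorem of Pink and R\"utsche \cite[Thm.~0.2]{PR}. \emph{If all endomorphisms of $\phi$ are defined over the finite extension $F'$ of $F$, then the absolute Galois group of $F'$ acts on $\phi_{\rm tors}$ through an open subgroup of $\widehat R^\times$.}

The field $L=FK_\infty(z_1,\dots,z_r)$ is finite over $K_\infty$, so $L=\FF\ls\pi$ for a finite field $\FF$. It contains $\phi_{\rm tors}$. As observed in \cite[Rem.~4.3]{MP}, the field of constants of $F(\phi_{\rm tors})$ is therefore finite. Hence there is a non-zero $a\in A$ such that
\begin{equation}\label{eq:open}
\text{the image of }\Gal(\Fsep/F\Fqac)\text{ contains }\Gamma(a):=\{g\in\widehat R^\times\mid g\equiv1\bmod a\}.
\end{equation}
We choose $a$ divisible by $\theta^q-\theta$.

\begin{prop}[{\bf Constant relations among torsion points}]\label{prop:relations}
One has $\cR=\bigoplus_{i\notin S}\cB_i$, and there is a non-zero $\afrak\in A$ with
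\[
\afrak\cdot\ker\mu_0\subseteq\overline\cR\subseteq\ker\mu_0 .
\]
\end{prop}

\begin{proof}
The coefficients of the $\omega_j$ lie in $L$ and tend to zero. So we can write $\bm\omega=\sum_\nu\pi^\nu v_\nu$ with columns $v_\nu\in\FF[t]^r$. Then $\cR$ is the orthogonal complement of the $v_\nu$. By Lemma \ref{lem:values}, $\mu_0(f)=0$ if and only if $\sum_\xi\Res_\xi(f\cdot v_\nu\,dt)=0$ for all $\nu$. The largest $\Fqac[t]$-submodule of $\ker\mu_0$ is therefore
\[
N=\{f\in\cT\mid f\cdot v_\nu\in\Fqac[t]\text{ for all }\nu\}.
\]
Apply the elementary divisor theorem to the module generated by the $v_\nu$. It shows that $\overline\cR$ is the maximal divisible submodule of $N$, and that $bN\subseteq\overline\cR$ for some non-zero $b\in A$.

By \eqref{eq:open}, the group $\Gamma(a)$ preserves $\ker\mu_0$. Every element $x\in aA$ is a difference of two scalars in $\Gamma(a)$. Indeed, at $\qfrak\mid a$ we take $1+x$ and $1$. At $\qfrak\nmid a$ the residue field has more than two elements, so $x$ is a difference of two units. It follows that $aA\cdot\ker\mu_0\subseteq\ker\mu_0$, that is, $a\ker\mu_0\subseteq N$. This gives the inclusions with $\afrak=ab$.

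The group $\Gamma(a)$ commutes with $\Fqac[t]$, so it preserves $N$ and $\overline\cR$. Fix $\qfrak\mid a$ and let $\rho\in R$. Since $1+aR_\qfrak\subseteq\Gamma(a)$, the images of $\cR$ and of $\cR+a\rho\cR$ in $\cT$ have the same $\qfrak$-primary part. These two spaces thus have the same dimension, and so $\rho\cR\subseteq\cR$. Hence $\cR$ is stable under $\End_E(K\Lambda)\otimes\Fqac=\prod_i\End_{E_i}(\cB_i)$. It is therefore a sum of some of the $\cB_i$, and Lemma \ref{lem:support} says which ones.
\end{proof}

We replace $\afrak$ by a multiple, so that in addition $a\mid\afrak$ and $\afrak\FF_{q^s}\subseteq\End(\phi)$. Then each $\afrak\varepsilon_i$ acts on $\cT$.

\begin{thm}\label{thm:criterion}
\begin{enumerate}
\item If $I$ is admissible, then $\afrak^2U_I=0$. The degree $[F_n(\zeta):F_{n,I}]$ is at most $|\afrak|^{2r^2}$, and it equals $1$ if $\pfrak\nmid\afrak$.
\item If $I$ is not admissible, then this degree tends to infinity with $n$. If moreover $\pfrak\nmid\afrak$, it is at least $(q^d-1)q^{dn}>1$ for all $n\geq0$.
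\end{enumerate}
\end{thm}

\begin{proof}
Let $\tilde I$ be the preimage of $I$ in $\ZZ$, and put
\[
J=\{i\in\ZZ/s\mid i+k\notin S\text{ for all }k\in\tilde I\}.
\]
Then $J+d=J$, and $I$ is admissible if and only if $J$ is empty.

(1) Let $x\in U_I$ and $i\in\ZZ/s$. Choose $k\in\tilde I$ with $i+k\in S$. By Proposition \ref{prop:relations}, $\afrak x^{\tau^k}$ lies in $\overline\cR$ and is killed by $\afrak\varepsilon_{i+k}$. So $\afrak x$ is killed by $\afrak\varepsilon_i$. Summing over $i$ gives $\afrak^2x=0$. Hence $\#U_I\leq|\afrak|^{2r}$, and $U_I=0$ if $\pfrak\nmid\afrak$. Now apply Lemma \ref{lem:galois}.

(2) As $J+d=J$, the element $\eta=\afrak\sum_{i\in J}\varepsilon_i$ acts by a non-zero matrix over $\FF_{q^d}[t]$. It thus induces a non-zero endomorphism of $V$ commuting with $\End(\phi)$, that is, a non-zero element of $R_\pfrak$. For $i\in J$ and $k\in\tilde I$ we have $\cB_{i+k}\subseteq\cR$. Therefore $\eta V\subseteq U_I$.

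By \eqref{eq:open}, the units $1+a\pfrak b\eta$ with $b\in A_\pfrak$ come from $\Gal(\Fsep/F(\zeta))$. They fix $F_{n,I}$ by Lemma \ref{lem:galois}, and the number of their distinct restrictions to $V_n$ tends to infinity.

If $\pfrak\nmid\afrak$, then all of $R_\pfrak^\times$ comes from $\Gal(\Fsep/F(\zeta))$, and $\afrak^{-1}\eta$ is a non-zero idempotent of $R_\pfrak$. The units $1+(b-1)\afrak^{-1}\eta$ with $b\in A_\pfrak^\times$ fix $F_{n,I}$ and have $(q^d-1)q^{dn}$ distinct restrictions to $V_n$. Finally $d\geq2$, because $I$ is not admissible.
\end{proof}

Without extra endomorphisms, we also get the exact degree for large $n$.

\begin{cor}\label{cor:index}
If $\End(\phi)=A$, then $U_I$ is finite, and $[F_n(\zeta):F_{n,I}]=(\#U_I)^r$ for all large $n$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:criterion}(1), $U_I\subseteq V_l$ for some $l$. Let $n>l$ and $u_1,\dots,u_r\in U_I$. The automorphism $x_{j,n}\mapsto x_{j,n}+u_j$ of $V_n$ is congruent to $1$ modulo $\pfrak^{n-l}$. For large $n$ it comes from $\Gal(\Fsep/F(\zeta))$, by \eqref{eq:open}. So the bound in Lemma \ref{lem:galois} is attained.
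\end{proof}

\section{Failure for fewer roots}\label{sec:sharp}

The first counterexample needs only cyclotomic theory.

\begin{prop}\label{prop:cm}
Let $F=K$, $\phi_\theta=\theta+\tau^r$ and $r\mid d$. If $I$ misses a residue class modulo $r$, then $[F_n(\zeta):F_{n,I}]\geq(q^d-1)q^{dn}>1$ for all $n\geq0$.
\end{prop}

\begin{proof}
Here $\phi$ is the Carlitz module of $A'=\FF_{q^r}[\theta]$. Each $\omega_j$ is an $\FF_{q^r}[t]$-multiple of the generating function of an $A'$-generator of $\Lambda$. In $A'$ we have $\pfrak=\prod_{k\in\ZZ/r}\mathfrak P_k$, where $\mathfrak P_k$ is the minimal polynomial of $\zeta_k$. The first claim of Lemma \ref{lem:galois}, applied over $A'$, shows that $\omega_j^{(n)}(\zeta_k)\in K(\zeta,\phi[\mathfrak P_k^{n+1}])$.

By \cite{Ha}, the Carlitz $\pfrak^{n+1}$-torsion extension of $\FF_{q^r}(\theta)$ has no new constants and has group $\prod_k(A'/\mathfrak P_k^{n+1})^\times$. So this is also the group of $F_n(\zeta)/K(\zeta)$. The factor belonging to a class missed by $I$ fixes $F_{n,I}$, and it has order $(q^d-1)q^{dn}$.
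\end{proof}

This proves part (3) of Theorem A, and part (2) when $r=d=m+1$. For the remaining cases we may replace $\zeta$ by another root and assume $I=\{1,\dots,m\}$.

\begin{thm}[{\bf Counterexamples without extra endomorphisms}]\label{thm:noncm}
Let $I=\{1,\dots,m\}$ with $1\leq m<\min(r,d)$, and exclude the case $r=d=m+1$. Then there is a module $\phi$ of rank $r$ over a finite separable extension $F$ of $K$ with $\End(\phi)=A$ and $U_I\cap V_0\neq0$. For this module, $[F_n(\zeta):F_{n,I}]\geq q^{dr}$ for all large $n$.
\end{thm}

\begin{proof}
The map $\CI\otimes\FF_{q^d}\to\CI^{\ZZ/d}$, $y\otimes c\mapsto(c^{q^k}y)_k$, is bijective. It transforms $\tau\otimes1$ into $(x_k)_k\mapsto(x_{k-1}^q)_k$. Suppose that $\phi_\theta=\theta H$ with $H=1+\sum_{i=1}^rh_i\tau^i$. Then $x\mapsto(\mu_k(x))_k$ identifies $V_0$ with the solutions of
\begin{equation}\label{eq:system}
(1-\zeta_k/\theta)\,x_k+\sum_{i=1}^rh_ix_{k-i}^{q^i}=0\qquad(k\in\ZZ/d).
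\end{equation}
We seek $H$ together with a solution having $x_1=\dots=x_m=0$ and $x_0\neq0$.

\emph{A solution modulo $1/\theta$.} Choose $\beta\in\Fqac$ of degree greater than $r$ over $\FF_{q^{dr}}$. Let $Z$ be the $r$-dimensional $\Fq$-space spanned by $1,\zeta,\dots,\zeta^m$ and $\beta,\dots,\beta^{r-m-1}$. Let $\bar H=1+\sum_{i=1}^r\bar h_i\tau^i$ be the polynomial with kernel $Z$. There are $c_0,\dots,c_m\in\FF_{q^d}$, not all zero, such that
\[
\bar x_k:=\sum_{l=0}^mc_l^{q^k}\zeta^l
\]
vanishes for $1\leq k\leq m$. Indeed, after taking $q^k$-th roots these are $m$ linear conditions. Moore's theorem shows that $\bar x_0\neq0$. Moreover,
\[
\bar x_k+\sum_i\bar h_i\bar x_{k-i}^{q^i}=\sum_lc_l^{q^k}\bar H(\zeta^l)=0 .
\]

\emph{Lifting.} Let $\FF$ be a finite field containing $Z$ and $\Fq$, and put $\cO=\FF\ps{1/\theta}$. Fix $x_k=0$ for $k\in I$, and $h_i=\bar h_i$ for $i>m$. Then \eqref{eq:system} consists of $d$ equations in the $d$ unknowns $h_1,\dots,h_m$ and $x_k$ $(k\notin I)$. The derivative with respect to $x_k$ is a unit in the $k$-th equation and zero in the others. So, modulo $1/\theta$, the Jacobian determinant is $\pm\det(\bar x_{k-i}^{q^i})_{1\leq k,i\leq m}$. This matrix is triangular with diagonal entries $\bar x_0^{q^k}\neq0$.

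Hensel's lemma now gives a solution in $\cO$. Its coordinates are separable algebraic over $K$, since the Jacobian does not vanish. This defines $\phi$ and $F$, and $U_I\cap V_0\neq0$.

\emph{Endomorphisms.} The recursion $(\theta^{q^l}-\theta)e_l=\theta\sum_ih_ie_{l-i}^{q^i}$ shows that $e_l\in\theta^{1-q^l}\cO$. So $H\circ\exp_\phi$ is an entire series over $\cO$ with reduction $\bar H$. By Hensel's lemma, a basis of $Z$ lifts to zeros $w_1,\dots,w_r\in\cO$ of this series. As $\exp_\phi(\theta w)=\theta H(\exp_\phi(w))$, the $\theta w_j$ lie in $\Lambda$. The reductions of the $w_j$ are independent over $\Fq$. Hence the $w_j$ form a $K_\infty$-basis of $W:=K_\infty\Lambda$, and $W\cap\cO$ has reduction $Z$.

Let $f=[E:K]$, a divisor of $r$. The field $E$ is contained in $z_1^{-1}K\Lambda$. So it lies in $\FF\ls{1/\theta}$ and is linearly disjoint from $K_\infty$ over $K$. Therefore $EK_\infty=\FF_{q^f}\ls{1/\theta}$. This field preserves $W$, and so $Z$ is a vector space over $\FF_{q^f}$.

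If $r>m+1$, then $\FF_{q^f}\beta\subseteq Z$ forces $f=1$, by the choice of $\beta$. If $r=m+1$, then $r<d$, and $Z+\zeta Z$ is an $\FF_{q^f}$-space of dimension $r+1$ over $\Fq$. Again $f=1$. Thus $\End(\phi)=A$. The last claim follows from Corollary \ref{cor:index}, because $U_I$ is a non-zero vector space over $\FF_{q^d}$.
\end{proof}

\begin{rem}
For $d=r+1$ and $m=r-1\geq1$ there is an explicit example over $K(\zeta)$, namely
\[
\phi_\theta=\theta+(\theta-\zeta)(\tau+\tau^2+\dots+\tau^r).
\]
A solution of \eqref{eq:system} is given by $x_1=\dots=x_{r-1}=0$, $x_r^{q^d-1}=(\theta-\zeta_r)/(\theta-\zeta)$ and $x_0=-x_r^q$. Here $Z$ is the kernel of the trace on $\FF_{q^{r+1}}$. So the integer $f$ above divides both $r$ and $r+1$, and $\End(\phi)=A$.
\end{rem}

\section{Variation of the Drinfeld module}\label{sec:variation}

In this section $F$ is again arbitrary. Our aim is the following theorem. It implies Theorem C, because the independence gives $U_{\{0\}}\cap V_n=0$, and then Lemma \ref{lem:galois} gives \eqref{eq:conj}.

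\begin{thm}\label{thm:uniform}
There is a constant $C(r,n)$, depending only on $r$ and $n$, with the following property. If $S=\ZZ/s$, then the values $\omega_j^{(m)}(\zeta)$ with $1\leq j\leq r$ and $0\leq m\leq n$ are linearly dependent over $\Fqac$ for at most $C(r,n)$ elements $\zeta\in\Fqac$.
\end{thm}

The proof splits one relation into many, by expanding it in a basis over a field of $q^m$-th powers. This use of Cartier operators is familiar from Christol's theorem on algebraic power series. The main task is to show that a bounded $m$ already produces enough relations.

\subsection{Height and depth in the $t$-motive}
An isomorphism of Drinfeld modules multiplies all $\omega_j$ by the same constant and changes neither $s$ nor $S$. We may therefore assume $g_r=1$. Let $\cF$ be the separable closure of $\Fq(\theta,g_1,\dots,g_r)$ in $\CI$. It contains $\Fqac$ and all torsion points. By interpolation on torsion points, it also contains the coefficients of all endomorphisms. Since $\Fq(\theta,g_1,\dots,g_r)$ is not perfect,
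\begin{equation}\label{eq:imperfect}
\text{at least one of }\theta,g_1,\dots,g_r\text{ does not lie in }\cF^q .
\end{equation}

The $t$-motive of $\phi$ \cite{An} is $\cF\{\tau\}$, with $t$ acting as right multiplication by $\phi_\theta$. We identify its $\cF[t]$-basis $1,\tau,\dots,\tau^{r-1}$ with the columns $\bm e_1,\dots,\bm e_r$, and put $\cM=\cF(t)^r$. Left multiplication by $\tau$ becomes $\tau(v)=\Theta v^\tau$, where $\Theta$ has the columns
\[
\bm e_2,\ \dots,\ \bm e_r,\ (t-\theta,-g_1,\dots,-g_{r-1})^{\rm tr}.
\]
We have $\det\Theta=\pm(t-\theta)$, and $\Upsilon^\tau=\Upsilon\Theta$ by \eqref{eq:fe}.

Subspaces are taken over $\cF(t)$, and $\tau\cN$ denotes the span of the image of a subspace $\cN$. This operation is injective, preserves dimensions, and commutes with sums and intersections. A non-zero $\tau$-stable subspace equals $\cM$, because it meets $\cF\{\tau\}$ in a non-zero left ideal, and such an ideal has finite codimension over $\cF$.

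An \emph{operator} is an expression $D=Q\partial_t+B$ with $Q,B\in\cF(t)^{r\times r}$, where $\partial_t=d/dt$. It is a \emph{connection} if $Q=1$. We put
\[
\tau(D)=\Theta\circ(Q^\tau\partial_t+B^\tau)\circ\Theta^{-1}.
\]
This is the unique operator with $\tau(D)(\tau v)=\tau(Dv)$ for all $v$.

\begin{defn}
A matrix has \emph{height at most $h$} if its entries are quotients of polynomials of degree at most $h$. An operator has height at most $h$ if $Q$ and $B$ do. A subspace has height at most $h$ if it is spanned by vectors of height at most $h$. A subspace or operator has \emph{depth at least $m$} if it is $\tau^m$ of a subspace or operator defined over $\cF(t)$.
\end{defn}

Below, \emph{bounded} means bounded in terms of $r$, $n$ and the given $h$ only. By Cramer's rule, a bounded number of linear algebra operations, derivatives and applications of $\tau$ keeps heights bounded.

Endomorphisms of $\phi$ act on $\cF\{\tau\}$ by right multiplication. So $E\otimes\Fqac$ acts on $\cM$, and $\tau(\varepsilon_i)=\varepsilon_{i+1}$. For $J\subseteq\ZZ/s$ put $\varepsilon_J=\sum_{i\in J}\varepsilon_i$ and $\cM_J=\varepsilon_J\cM$. We call these subspaces \emph{standard}. Both $\varepsilon_J$ and $\cM_J$ are fixed by $\tau^s$, so they have arbitrarily large depth.

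\begin{lem}\label{lem:standard}
\begin{enumerate}
\item One has $\varepsilon_i\bm e_1\neq0$ if and only if $i\in S$.
\item Suppose $\cM_J$ has height at most $h$, and let $\Sigma$ be the stabilizer of $J$ in $\ZZ/s$. If $J'$ is a union of cosets of $\Sigma$, then $\cM_{J'}$ and $\varepsilon_{J'}$ have bounded height.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Embed $\cF\{\tau\}$ into the twisted power series by $v\mapsto v\exp_\phi$. The endomorphism with derivative $\alpha$ then acts as right multiplication by $\alpha$. Choose $0\neq a\in A$ with $a\FF_{q^s}\subseteq\End(\phi)$. The image of $a\varepsilon_i\bm e_1$ is $(\sum_{m\equiv i}e_m\tau^m)a$, which proves the claim.

(2) This is clear for empty $J$. Otherwise $\Sigma=\bigcap_{j\in J}(J-j)$, so $\cM_\Sigma=\bigcap_{j\in J}\tau^{s-j}\cM_J$, with representatives $0\leq j<s$. As $s\leq r$, the spaces $\cM_{i+\Sigma}=\tau^i\cM_\Sigma$ have bounded height. So do their sums and the associated projectors.
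\end{proof}

\subsection{Poles of operators}
Let $D=\delta\partial_t+B$ with $\delta\in\{0,1\}$. We call $D$ \emph{regular at} $\xi\in\CI$ if $B$ has no pole at $\xi$. Since $\Theta$ is invertible away from $\theta$,
\begin{equation}\label{eq:shift}
\text{for }\xi^q\neq\theta:\qquad D\text{ is regular at }\xi\iff\tau(D)\text{ is regular at }\xi^q .
\end{equation}
This also holds for operators over $\CI(t)$. The next lemma treats the remaining point, and it needs $D$ to be defined over $\cF(t)$.

\begin{lem}\label{lem:pole}
If $\tau(D)$ is regular at $\theta$, then $D$ is regular at $\theta^{1/q}$ and $\delta=0$.
\end{lem}

\begin{proof}
Let $\cO$ be the local ring of $\cF[t]$ at $\theta$, and let $\bm g=(g_1,\dots,g_r)^{\rm tr}$. Then $\Theta\bm g=(t-\theta)\bm e_1$. By assumption, $\delta\partial_t+B^\tau$ preserves
\[
\Theta^{-1}\cO^r=\cO^r+\cO\,\frac{\bm g}{t-\theta}.
\]
Applying it to the $\bm e_i$, we see that the columns of $B^\tau$ lie in this module.

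Suppose that one column has a pole at $\theta$. The pole is simple, and its residue is a non-zero multiple of $\bm g$. The column has entries in $\cF^q(t)$. A simple pole is separable over $\cF^q$, so $\theta\in\cF^q$, and the residue then has entries in $\cF^q$ too. As $g_r=1$, all $g_i$ lie in $\cF^q$. This contradicts \eqref{eq:imperfect}. So $B^\tau$ is regular at $\theta$.

The matrix part of $\tau(D)$ is $\Theta B^\tau\Theta^{-1}-\delta\Theta'\Theta^{-1}$. Its trace $\operatorname{tr}(B^\tau)-\delta/(t-\theta)$ is regular at $\theta$, and hence $\delta=0$.
\end{proof}

\begin{cor}\label{cor:connection}
A connection of height at most $h$ cannot have depth at least $r^2h+1$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:pole} and \eqref{eq:shift}, a connection of depth at least $m$ has poles at the $m$ distinct points $\theta,\theta^q,\dots,\theta^{q^{m-1}}$.
\end{proof}

\begin{lem}\label{lem:projector}
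For every $h$ there is a bounded $m$ such that every idempotent matrix $P$ of height at most $h$ and depth at least $m$ equals some $\varepsilon_J$.
\end{lem}

\begin{proof}
We may assume $P\neq0$. We work in $\CI(t)^{r\times r}$, where $\tau$ is bijective. Let $a\leq r^2$ be maximal such that $P,\tau P,\dots,\tau^{a-1}P$ are linearly independent. Their span $\cA$ satisfies $\tau\cA=\cA$. Let $\cA_\xi$ consist of the elements regular at $\xi$, and let $\cA_{\rm pol}=\bigcap_\xi\cA_\xi$.

The $\tau^iP$ with $0\leq i<a$ form a basis of $\cA_\xi$ over the local ring at $\xi$, unless $\xi$ is one of their poles or a zero of a fixed non-zero maximal minor of their coordinates. The number of these points is bounded, and we take $m$ larger than this bound. Then the $\tau^iP$ form a basis at $\theta^{q^l}$ for some $0\leq l<m$. By \eqref{eq:shift}, the $\tau^{i-l}P$ form a basis of $\cA_\theta$. They have depth at least $1$, so Lemma \ref{lem:pole} gives $\tau^{-1}\cA_\theta\subseteq\cA_{\theta^{1/q}}$. Together with \eqref{eq:shift}, this yields $\tau^{-1}\cA_{\rm pol}\subseteq\cA_{\rm pol}$.

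We regard $f\in\cA_{\rm pol}$ as a $\CI[t]$-linear endomorphism of $\CI\{\tau\}$. Since $t$ raises the degree in $\tau$ by exactly $r$, the space $\cA_{\rm pol}$ is the union of the finite-dimensional $\CI$-spaces
\[
\{f\in\cA_{\rm pol}\mid\deg f(v)\leq\deg v+N\text{ for all }v\}\qquad(N\geq0).
\]
The identity $\tau\cdot(\tau^{-1}f)(v)=f(\tau v)$ shows that $\tau^{-1}$ preserves each of them. By Lang's theorem, each of them is spanned by $\tau$-fixed elements.

A fixed element is $\CI\{\tau\}$-linear and commutes with $t$, so it is right multiplication by an endomorphism of $\phi$. Hence $P$ lies in the image of $E\otimes_K\CI(t)$, where $\theta\mapsto t$. This ring is a product of $s$ fields with primitive idempotents $\varepsilon_i$, and the claim follows.
\end{proof}

\subsection{Subspaces of small height and large depth}

\begin{lem}\label{lem:subspace}
For every $h$ there is a bounded $m$ such that every subspace $\cN\subseteq\cM$ of height at most $h$ and depth at least $m$ is standard.
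\end{lem}

\begin{proof}
We use induction on $\dim\cN$, for all $h$ together. Let $\cN\neq0$, and let $a\leq r$ be maximal such that the sum $\cW=\cN+\tau\cN+\dots+\tau^{a-1}\cN$ is direct. Then $\cN'=\cW\cap\tau^a\cN$ is non-zero.

If $\cN'=\tau^a\cN$, then $\cW$ is $\tau$-stable, so $\cW=\cM$. The projector onto $\cN$ along the other summands has bounded height and depth at least $m$. Lemma \ref{lem:projector} then shows that $\cN$ is standard.

Otherwise $\cN'$ has smaller dimension than $\cN$, bounded height, and depth at least $m$. By induction, $\cN'=\cM_J$. If $J^c$ is the complement of $J$, then
\[
\tau^a\cN=\cM_J\oplus(\tau^a\cN\cap\cM_{J^c}).
\]
The second summand also has smaller dimension and depth at least $m$. Its height is bounded by Lemma \ref{lem:standard}(2), so it is standard by induction. Hence $\tau^a\cN$ is standard, and so is $\cN$.
\end{proof}

To include hyperderivatives, we pass to a prolongation in the sense of Maurischat \cite{Ma}. Let
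\[
\cV=\bigl(\cF(t)[X]/X^{n+1}\bigr)^r,\qquad\tau(v)=\Theta(t+X)\,v^\tau,
\]
where twisting fixes $X$. This is an $\cF(t)$-space with basis $X^i\bm e_j$. Height and depth of its $\cF(t)$-subspaces are defined as before.

\begin{prop}\label{prop:prolongation}
Assume $S=\ZZ/s$. For every $h$ there is a bounded $m$ such that $\cV$ is the only subspace of height at most $h$ and depth at least $m$ that contains $\bm e_1$.
\end{prop}

\begin{proof}
Let $\cN$ be such a subspace. The filtration by the $X^i\cV$ is $\tau$-stable, with graded pieces $\cM$. The induced pieces $\gr^i\cN\subseteq\cM$ have bounded height and depth at least $m$. For suitable bounded $m$ they are standard, by Lemma \ref{lem:subspace}. Lemma \ref{lem:standard}(1) gives $\gr^0\cN=\cM$.

Suppose that $\gr^i\cN=\cM$ and $\gr^{i+1}\cN=\cM_J\neq\cM$ for some $i<n$. Let $\Sigma$ be the stabilizer of $J$, let $a$ be its index, and put $P=\varepsilon_{j+\Sigma}$ for some $j\notin J$. Then $P$ has bounded height, $P\cM_J=0$, and $\sum_{l=0}^{a-1}\tau^lP=1$.

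For each $v\in\cM$ there is a $w\in\cM$, unique modulo $\cM_J$, with $X^iv+X^{i+1}w\in\cN+X^{i+2}\cV$. So
\[
Dv:=P(\partial_tv-w)
\]
defines an operator $D=P\partial_t+B$ of bounded height.

Applying $\tau$ to $X^iv+X^{i+1}w$ replaces $(v,w)$ by $(\Theta v^\tau,\ \Theta'v^\tau+\Theta w^\tau)$. It therefore replaces $\partial_tv-w$ by $\tau(\partial_tv-w)$. Thus the construction of $D$ from the pair $(\cN,P)$ commutes with $\tau$, and $D$ has depth at least $m$. Now $\sum_{l=0}^{a-1}\tau^l(D)$ is a connection of bounded height and depth at least $m$. For suitable bounded $m$, this contradicts Corollary \ref{cor:connection}. So all $\gr^i\cN$ equal $\cM$, and $\cN=\cV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Put $\Theta_m=\Theta\Theta^\tau\cdots\Theta^{\tau^{m-1}}$ and $\delta_m=\prod_{l=0}^{m-1}(t-\theta^{q^l})$. Then $\Upsilon^{\tau^m}=\Upsilon\Theta_m$, and $\tau^m(v)=\Theta_m(t+X)v^{\tau^m}$ on $\cV$. The coordinates of
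\[
w:=\delta_m^{n+1}\,\Theta_m(t+X)^{-1}\bm e_1\in\cV
\]
are polynomials of degree at most $(n+1)m$. Write $w=\sum_\beta\beta\,w_\beta^{\tau^m}$, where $\beta$ runs through a basis of $\cF$ over $\cF^{q^m}$. The coordinates of the $w_\beta$ are polynomials over $\cF$ with the same degree bound.

Let $\cN_m$ be the span of the $\tau^m(w_\beta)$. It contains $\bm e_1$ and has depth at least $m$. Its height is at most a number $h(m)$ depending only on $r$, $n$ and $m$. It is also the smallest subspace of depth at least $m$ containing $\bm e_1$. Indeed, a linear form over $\cF^{q^m}[t]$ that kills $w$ kills each $w_\beta^{\tau^m}$. In particular, $\cN_0\subseteq\cN_1\subseteq\cdots$.

Put $m_0=0$, and choose $m_{i+1}>m_i$ to be at least the number given by Proposition \ref{prop:prolongation} for the height $h(m_i)$. If $\cN_{m_i}=\cN_{m_{i+1}}$, then this space is $\cV$. Hence $\cN_m=\cV$ for $m=m_{r(n+1)}$, which depends only on $r$ and $n$. For this $m$, some $r(n+1)$ of the vectors $w_\beta^{\tau^m}$ have a non-zero determinant $\Delta\in\cF[t]$. Its degree is at most
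\[
C(r,n):=r(n+1)^2m .
\]

Now suppose that the values at $\zeta$ are dependent. Then there is a non-zero row $c$ over $\Fqac[X]/X^{n+1}$ such that the coefficient of $X^n$ in $c\cdot\bm\omega(\zeta+X)$ vanishes. Define a linear form on $(\cF[X]/X^{n+1})^r$ by
\[
\lambda(v)=\text{coefficient of }X^n\text{ in }\ c\cdot\Upsilon^{\tau^m}(\zeta+X)\cdot v .
\]
It is non-zero, because $\Upsilon\in\GL_r(\TT)$. By Lemma \ref{lem:values}, we have
\begin{equation}\label{eq:powers}
(\omega_j^{\tau^l})^{(i)}(\zeta)=\omega_j^{(i)}(\zeta_{-l})^{q^l}\in\cF^{q^l}.
\end{equation}
So the coefficients of $\lambda$ lie in $\cF^{q^m}$. The relation says that
\[
0=\lambda(w(\zeta))=\sum_\beta\beta\,\lambda\bigl(w_\beta^{\tau^m}(\zeta)\bigr).
\]
Each $\lambda(w_\beta^{\tau^m}(\zeta))$ lies in $\cF^{q^m}$ and must therefore vanish. Hence $\Delta(\zeta)=0$.
\end{proof}

In the first interesting case, the optimal bound can be found directly.

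\begin{prop}
If $r=2$ and $g_1\neq0$, then $\omega_1(\zeta)$ and $\omega_2(\zeta)$ are linearly dependent over $\Fqac$ for at most one $\zeta\in\Fqac$. This bound is attained for every $q$.
\end{prop}

\begin{proof}
Let $c\cdot\bm\omega(\zeta)=0$ with $c\neq0$, and put $u_l=c\cdot\bm\omega^{\tau^l}(\zeta)$. Then $u_l\in\cF^{q^l}$ by \eqref{eq:powers}. We have $u_0=0$, and $u_1\neq0$ because $\Upsilon(\zeta)$ is invertible. Equation \eqref{eq:fe} and its twist give
\[
g_1u_1+u_2=0,\qquad(\zeta-\theta^q)u_1=g_1^qu_2+u_3 .
\]
The first equation shows that $u_2\neq0$ and $g_1\in\cF^q$. So $\theta\notin\cF^q$ by \eqref{eq:imperfect}. Dividing the second equation by $u_2$ shows that $(\theta^q-\zeta)/g_1\in\cF^{q^2}$. If this also held for some $\zeta'\neq\zeta$, then $(\theta^q-\zeta)/(\theta^q-\zeta')\in\cF^{q^2}$. This would give $\theta\in\cF^q$, a contradiction. The bound is attained by Theorem \ref{thm:noncm} with $r=2$ and $d\geq3$.
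\end{proof}

Two questions remain open. First, Theorem A shows that no set of fewer than $\min(r,d)$ roots works for all modules of rank $r$ when $d\leq r$ or $r\mid d$. For the other degrees we have proved this only for consecutive roots. Second, for $F/K$ finite and $S=\ZZ/s$, Theorem B gives one finite exceptional set for all $n$, whereas the uniform bound of Theorem C depends on $n$. We do not know whether that bound can be chosen to depend on $r$ alone.

\end{document}
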